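# A short proof that Steiner Tree Packing is fixed-parameter tractable by tree-cut width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hastrich and Simonov proved that Steiner Tree Packing is fixed-parameter tractable by the tree-cut width $k$ of the input graph. We give a short direct proof, which also lowers the parameter dependence from $2^{2^{O(k^8)}}$ to $2^{\mathrm{poly}(k)}$. The same argument covers the fracture number. We then give a single proof of their three main theorems on Generalized Steiner Tree Packing, again with better running times.

## 1. Introduction

In *Steiner Tree Packing* (STP) we are given a graph $G$, a set $T\subseteq V(G)$ of terminals and a demand $d$. We ask for $d$ edge-disjoint trees that each contain $T$. In *Generalized Steiner Tree Packing* (GSTP) we are given a family $\mathcal T$ of terminal sets. We ask for $d(T)$ trees containing $T$ for each $T\in\mathcal T$, all edge-disjoint.

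The *augmented graph* $G^{\mathcal T}$ is obtained by adding, for each $T\in\mathcal T$, a vertex $a_T$ with neighbourhood $T$. The *fracture number* of a graph is the least $k$ such that deleting at most $k$ vertices leaves components with at most $k$ vertices. Tree-cut width and its slim variant are defined in Section 2.

The best previous results are due to Hastrich and Simonov [HS], and I know of no other proof of them. The table compares their running times with ours, omitting polynomial factors. Its first row is their central theorem.

| Problem | Parameter $k$ | [HS] | This paper |
|---|---|---|---|
| STP | tree-cut width of $G$ | $2^{2^{O(k^8)}}$ | $2^{\mathrm{poly}(k)}$ |
| STP | fracture number of $G$ | $2^{2^{O(k^4)}}$ | $2^{2^{O(k)}}$ |
| GSTP | tree-cut width of $G^{\mathcal T}$ | $2^{2^{O(k^8)}}$ | $2^{\mathrm{poly}(k)}$ |
| GSTP | slim tree-cut width of $G$ | $2^{2^{O(k^{24})}}$ | $2^{\mathrm{poly}(k)}$ |
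| GSTP | fracture number of $G^{\mathcal T}$ | $2^{2^{O(k^4)}}$ | $2^{2^{O(k)}}$ |

Throughout, $O^*$ hides a polynomial in the input size $n$.

**Theorem 1 (main theorem).** *STP can be decided in time $O^*(2^{\mathrm{poly}(k)})$ on graphs of tree-cut width $k$, and in time $O^*(2^{2^{O(k)}})$ on graphs of fracture number $k$.*

**Theorem 2.** *GSTP can be decided in time $O^*(2^{\mathrm{poly}(k)})$ if $G^{\mathcal T}$ has tree-cut width $k$ or $G$ has slim tree-cut width $k$. It can be decided in time $O^*(2^{2^{O(k)}})$ if $G^{\mathcal T}$ has fracture number $k$.*

**What is new.** The proofs and the running times are new. In [HS] the central theorem rests on five parts:

- an integer program for GSTP with bounded augmented fracture number;
- a dynamic program on tree-cut decompositions that calls this program through gadgets;
- several normal forms for these decompositions;
- recursive reduction rules for small cuts;
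- a second dynamic program, on tree decompositions.

Our proof of Theorem 1 does not pass through GSTP. After subdividing edges, the graph is a tree of small bags with few edges between adjacent bags. If $d$ is small, a standard dynamic program applies. If $d$ is large, all terminals lie in one bag, and only a few trees can enter each branch at that bag. The same dynamic program then describes the branches, and one counting problem combines them.

This proof is complete at the end of Section 3. Its only external ingredients are the Steinitz lemma and an algorithm that finds a tree-cut decomposition. Section 4 proves Theorem 2. We use no result of [HS].

**Credits.** Tree-partitions with few edges between bags were used with integer programming by Bodlaender, Cornelissen and van der Wegen [BCW]. Lemma 3 is a variant of constructions in [GPRTW, §3.1] and [BGJ, §5]. Lemma 4 is a known case of $n$-fold integer programming, and its proof follows [EHK]. The dynamic program for small demand is of a standard kind [ZTN, HS]. Counting supplied and demanded connections comes from [GOR, HS], and the elementary degree, cut and bridge rules also appear in [HS]. Section 4 uses the idea of finite test sets [FL].

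## 2. Preliminaries and two lemmas

We discard terminal sets with fewer than two vertices. We reject if some vertex $v$ has $\sum_{T\ni v}d(T)>\deg v$. After this *degree test*, $\sum_T d(T)|T|\le 2|E(G)|$. Subdividing edges does not change the answer, since we may assume that all leaves of the trees are terminals. A family of nonempty sets is *connected* if its intersection graph is connected.

A *tree-cut decomposition* of $G$ is a tree $S$ with a partition of $V(G)$ into possibly empty *bags* $X_t$, one for each node $t$ of $S$. The edges of $S$ are called *links*. A link splits $V(G)$ into two parts, and its *adhesion* is the number of edges between them.

The *torso* at $t$ is obtained from $G$ as follows. For each component of $S-t$, identify the vertices in its bags to one *peripheral* vertex, keeping parallel edges and deleting loops. The degrees of the peripheral vertices are thus the adhesions of the links at $t$.

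The *3-centre* is obtained from the torso by repeatedly suppressing peripheral vertices of degree at most 2. Here suppressing a vertex means deleting it and, if it had two distinct neighbours, adding an edge between them. The result does not depend on the order [W]. The *2-centre* is defined in the same way with degree at most 1.

The *width* of the decomposition is the maximum over all adhesions and all numbers of vertices of 3-centres. The *slim width* uses 2-centres instead. The minimum values over all decompositions are the *tree-cut width* [W] and the *slim tree-cut width* [GK].

A *$(b,w)$-partition* is a tree-cut decomposition such that:

- bags have at most $b$ vertices;
- links have adhesion at most $w$;
- every edge lies within a bag or joins two adjacent bags.

A link is *heavy* if its adhesion is at least 3. The partition is *sparse* if each node is incident with at most $w$ heavy links. When the tree is rooted, $Y_t$ denotes the union of the bags at and below $t$. Thus $N(Y_c)\subseteq X_t$ for every child $c$ of $t$.

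**Lemma 3.** *From a tree-cut decomposition of $G$ of width at most $w$, where $w\ge3$, one can compute in polynomial time a sparse $(w^2,w)$-partition of a subdivision of $G$.*

*Proof.* Treat each original node $t$ in turn. Suppose its torso has adjacent peripheral vertices $y,z$ with $\deg y\le2$. Detach the two corresponding subtrees from $t$, attach them to a new node with an empty bag, and join this node to $t$. The new link has adhesion at most $\deg y+\deg z-2\le w$. In the torso at $t$, the step contracts $yz$, which is the same as suppressing $y$. All other existing torsos are unchanged. The degree of $t$ drops, so we can repeat until no such pair remains.

Now every peripheral vertex of degree at most 2 has all its neighbours in $X_t$. Hence the other peripheral vertices all survive in the 3-centre. So $t$ has at most $w-|X_t|$ heavy links, and every edge between two branches at $t$ crosses one of them. Each new node has only three links.

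Subdivide every edge of $G$ once for each inner node of the tree path between the bags of its ends. Put the new vertices, in order, into the bags of these nodes. Adhesions do not change. An original bag grows to at most $|X_t|+(w-|X_t|)w\le w^2$ vertices, and a new bag to at most $3w\le w^2$. ∎

The Steinitz lemma [GS] states that vectors in $\mathbb R^s$ of norm at most $R$ and with sum zero can be ordered so that all partial sums have norm at most $sR$. We use the maximum norm.

**Lemma 4.** *Given $A_1,\dots,A_r\subseteq\{-\Delta,\dots,\Delta\}^s$, one can decide in time $(2s\Delta)^{O(s^2)}r^2$ whether there are $a_j\in A_j$ with $a_1+\dots+a_r\ge0$ in every coordinate.*

*Proof.* Let $M=(4s\Delta+1)^s$. Order a zero-sum family of integer vectors of norm at most $2\Delta$ by the Steinitz lemma. If it has more than $M$ members, two partial sums coincide, so it splits into two smaller zero-sum families. Hence every such family splits into zero-sum groups of size at most $M$.

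Reject if some $A_j$ is empty. Otherwise start with any choice $(a_j)$, with sum $\sigma$. Its *deficit* $\sum_\ell\max(0,-\sigma_\ell)$ is at most $rs\Delta$.

Suppose that $\sigma_\ell<0$ and that a solution $(a_j^*)$ exists, with sum $\sigma^*\ge0$. Write $\sigma-\sigma^*$ as a sum of $\|\sigma-\sigma^*\|_1$ signed unit vectors. One of them is $-e_\ell$. Together with the vectors $a_j^*-a_j$, they form a zero-sum family. Take a zero-sum group of size at most $M$ that contains this $-e_\ell$, and replace $a_j$ by $a_j^*$ whenever $a_j^*-a_j$ is in the group. Each coordinate of $\sigma$ stays fixed or moves towards that of $\sigma^*$ without passing it, and coordinate $\ell$ does move. So the deficit can be decreased by changing at most $M$ choices.

Dynamic programming over $j=1,\dots,r$ finds all changes of $\sigma$ that are attainable with the running change staying in $[-2M\Delta,2M\Delta]^s$. If one of them decreases the deficit, apply it. If none does, there is no solution. There are at most $rs\Delta$ rounds, each taking time $(2s\Delta)^{O(s^2)}r$. ∎

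## 3. Proof of the main theorem

**Proposition 5.** *Given a $(b,w)$-partition of $G$, STP can be decided in time $O^*(2^{\mathrm{poly}(2^b,w)})$. If the partition is sparse, the time is $O^*(2^{\mathrm{poly}(b,w)})$.*

*Proof.* Root the partition at a bag $X$ containing a terminal $v$. Put $q=\min(d,w)$.

**Traces.** Let $H$ be a subgraph of $G$ with a *boundary* $B\subseteq V(H)$, and colour $E(H)$ with $q$ colours. A *monochromatic component* is a component of the graph on $V(H)$ formed by the edges of one colour. The colouring is *good* if every monochromatic component that contains a terminal meets $B$.

The *trace* of the colouring records, for each colour, the partition of $B$ induced by the components of that colour. A block is marked if its component contains a terminal. Let $\operatorname{Tr}(H,B)$ be the set of traces of good colourings. It has at most $(2|B|)^{q|B|}$ members and obeys two rules.

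- *Gluing.* Suppose $H_1,H_2$ are edge-disjoint and their common vertices lie in $B_1\cap B_2$. The members of $\operatorname{Tr}(H_1\cup H_2,B_1\cup B_2)$ arise by taking one trace from each side and merging overlapping blocks of the same colour, keeping marks. This holds because a path can change sides only in $B_1\cap B_2$.
- *Shrinking.* For $B'\subseteq B$, the set $\operatorname{Tr}(H,B')$ arises by discarding the traces with a marked block disjoint from $B'$ and restricting the others to $B'$.

Let $G_t$ be the graph on $Y_t\cup N(Y_t)$ formed by the edges with an end in $Y_t$. It is the edge-disjoint union of the graphs $G_c$ for the children $c$ of $t$, and of single vertices and edges inside $X_t\cup N(Y_t)$. Glue these one at a time, then shrink the boundary to $N(Y_t)$. Boundaries never exceed $2b$ vertices. So we obtain all sets $\operatorname{Tr}(G_t,N(Y_t))$, bottom-up, in time $O^*(2^{\mathrm{poly}(b,w)})$.

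**Case 1: $d\le w$.** At the root, shrink the boundary to $\{v\}$ instead. The set $\operatorname{Tr}(G,\{v\})$ is nonempty exactly when $E(G)$ splits into $q=d$ classes that each connect all terminals to $v$. This decides the instance.

**Case 2: $d>w$.** A terminal outside $X$ is separated from $v$ by at most $w$ edges, and in that case we reject. So assume $T\subseteq X$.

Split $E(G)$ into *pieces* of two kinds: the graph $G_c$ with boundary $N(Y_c)$, for each child $c$ of the root, and each edge of $G[X]$ with its two ends as boundary. A tree that contains $T$ and uses an edge of $G_c$ must use an edge leaving $Y_c$. Hence **each piece is used by at most $w=q$ trees of a packing**.

Call a connected family of distinct subsets of $X$ that covers $T$ a *plan*. We claim that the instance is positive if and only if the following holds.

> One can choose a trace for each piece, and $d$ plans (repetition allowed), so that every $U\subseteq X$ occurs as a block of the traces at least as often as it occurs in the plans.

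Given such a choice, the block occurrences come from pairwise edge-disjoint monochromatic components. Distribute these components to the plans. Each plan receives a connected subgraph containing $T$, and we take a spanning tree of it.

Conversely, take a packing. Colour each piece so that each tree in it has its own colour, and colour unused edges arbitrarily. These colourings are good because $T\subseteq X$. For a tree $F$, consider the monochromatic components, in all pieces, that contain an edge of $F$. None of them contains an edge of another tree. Their union is connected and contains $T$, and two of them can meet only in $X$. So their blocks form a plan, and different trees use different block occurrences. This proves the claim.

The condition is an instance of Lemma 4 with one coordinate for each $U\subseteq X$ and with $\Delta=w$. Each piece contributes the set of block-count vectors of its traces. Each of the $d$ trees contributes the set of negated incidence vectors of plans. Since $s\le2^b$, the first time bound follows.

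If the partition is sparse, first try all choices of traces for the at most $w$ children attached to the root by heavy links. There are at most $(2w)^{w^3}$ choices, each with at most $w^3$ blocks in total. All other pieces have blocks of size at most 2. So only $s\le w^3+b^2$ subsets of $X$ can occur as blocks. Restricting the coordinates and the plans to these subsets gives the second bound. ∎

**Proof of Theorem 1.** Given $k$, the algorithm of Kim, Oum, Paul, Sau and Thilikos [KOPST] runs in time $O^*(2^{O(k^2\log k)})$. It returns a tree-cut decomposition of width at most $2k$ or reports that the tree-cut width exceeds $k$. Run it for $k=1,2,\dots$ until it succeeds. Then apply Lemma 3 and the sparse case of Proposition 5.

For fracture number $k$, find a suitable deletion set $X$ by the usual branching. While some connected set of $k+1$ vertices remains, try deleting each of its vertices, to depth at most $k$. The star with central bag $X$ and the components of $G-X$ as leaf bags is a $(k,k^2)$-partition. Apply Proposition 5. ∎

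## 4. Many terminal sets

In a rooted partition, say that a terminal set *branches at $t$* if it meets $Y_c$ for at least two children $c$ of $t$. All three parts of Theorem 2 follow from one statement.

**Proposition 6.** *Suppose we are given a rooted $(b,w)$-partition of $G$ in which at most $w$ terminal sets branch at each node. Then GSTP can be decided in time $O^*(2^{\mathrm{poly}(2^b,w)})$. If the partition is sparse, the time is $O^*(2^{\mathrm{poly}(b,w)})$.*

### 4.1 A replacement lemma

A *system* is a finite multiset of nonempty vertex sets, called hyperedges. Some hyperedges carry a colour, and the others are *free*. A *solution* gives colours of the system to some free hyperedges so that every colour class is connected.

GSTP is a special case. Every edge of $G$ is a free hyperedge. Each of the $d(T)$ trees requested for $T$ has its own colour, and has the singletons $\{v\}$, $v\in T$, in that colour.

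Fix a set $B$ of vertices and a set $C$ of colours.

- A *side* is a system in which every colour of $C$ occurs.
- For sides $P,Q$, let $P\oplus Q$ be their multiset union, after renaming so that they share no vertex outside $B$ and no colour outside $C$.
- Write $P'\preceq P$ if, for every side $Q$, solvability of $P'\oplus Q$ implies solvability of $P\oplus Q$.
- A *sketch* is a side whose hyperedges all lie inside $B$. Its *size* is its number of hyperedges.

**Lemma 7.** *If $P\oplus Q$ is solvable, then $P'\oplus Q$ is solvable for some sketch $P'\preceq P$. The size of $P'$ is at most $|B|\cdot|Q|$, and also at most the number of hyperedges of $P$ that meet $B$.*

*Proof.* Fix a solution. Call a colour *mixed* if its class has hyperedges in both $P$ and $Q$. All colours of $C$ are mixed.

For each mixed colour $i$, split the part of its class in $P$ into connected components. Each component $K$ meets $B$, because the whole class is connected. Put the hyperedge $h_K=B\cap\bigcup K$ into $P'$. Give it colour $i$ if $i$ is one of the original colours of $P$, and leave it free otherwise.

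There are at most $|Q|$ mixed colours, each with at most $|B|$ components. Also, every component contains its own hyperedge of $P$ that meets $B$. This gives both size bounds. The components meet $Q$ only in $B$. So giving each $h_K$ the colour of $K$, and keeping the colouring of $Q$, solves $P'\oplus Q$.

To show $P'\preceq P$, take a solution of $P'\oplus Q'$ for any side $Q'$. Replace each $h_K$ by $K$, in whatever colour $h_K$ now has, if any. This is allowed: if $h_K$ was free, then $K$ consists of free hyperedges, and otherwise its colour is unchanged. Replacing a hyperedge by a connected family that covers it preserves connectivity. Finally, restore the classes of the fixed solution that lie wholly in $P$. They are disjoint from all the components $K$, and their colours do not occur in $P'\oplus Q'$. This solves $P\oplus Q'$. ∎

### 4.2 Proof of Proposition 6

View the instance as a system. For a node $t$, let $P_t$ consist of the hyperedges meeting $Y_t$, and let $B_t=N(Y_t)$. Let $C_t$ be the set of colours with terminals both inside and outside $Y_t$. Each such colour needs its own edge leaving $Y_t$, so we reject if $|C_t|>w$.

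With respect to $(B_t,C_t)$, define
$$L_t=\{\text{sketches }P'\preceq P_t\text{ of size at most }w\}.$$
We consider sketches up to renaming of the colours outside $C_t$. Then there are only $2^{\mathrm{poly}(w)}$ sketches of size at most $w^2$. Lemma 7 has two consequences.

**(A)** *For every side $Q$, the system $P_t\oplus Q$ is solvable if and only if $P'\oplus Q$ is solvable for some $P'\in L_t$.*

This holds because at most $w$ hyperedges of $P_t$ meet $B_t$.

**(B)** *A sketch $P'$ of size at most $w$ lies in $L_t$ if and only if, for every sketch $Q$ of size at most $w^2$, solvability of $P'\oplus Q$ implies solvability of $P_t\oplus Q$.*

Necessity is clear. For sufficiency, let $P'\oplus Q$ be solvable for an arbitrary side $Q$. Lemma 7, applied to $Q$, gives a sketch $Q'\preceq Q$ of size at most $|B_t|\cdot|P'|\le w^2$ such that $P'\oplus Q'$ is solvable. By hypothesis $P_t\oplus Q'$ is solvable, and hence so is $P_t\oplus Q$.

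We compute the lists $L_t$ bottom-up. The union of two sketches in (B) can be tested by brute force. So it suffices to decide $P_t\oplus Q$ for a sketch $Q$ of size at most $w^2$, given the lists of the children. At the root, taking $Q$ empty decides the instance.

**Replacing the children.** The system $P_t\oplus Q$ consists of the disjoint systems $P_c$, for the children $c$, and a remainder $R$. Each $P_c$ shares with the rest only vertices of $B_c$, and exactly the colours of $C_c$. This stays true when other children are replaced by sketches.

Apply (A) to one child after another. The question becomes whether some choice of $P'_c\in L_c$ makes
$$R\cup\bigcup_c P'_c$$
solvable, where the colours of $P'_c$ outside $C_c$ get fresh names. Let $\mathcal U$ be the family of vertex sets that occur as hyperedges in $R$ or in the lists $L_c$. They all lie in $X_t\cup B_t$, so $|\mathcal U|\le2^{2b}$.

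A *loan* for a colour is a subset of $\mathcal U$ which, together with the hyperedges carrying that colour, is connected. No colour needs two free copies of the same set. So the system is solvable exactly when every colour can be given a loan, with each $U\in\mathcal U$ borrowed at most as often as it occurs free.

**Counting.** Call a colour *shared* if it lies in $C_c$ for at least two children $c$. Its terminal set branches at $t$ and has demand at most $|C_c|\le w$. So there are at most $w^2$ shared colours.

Let $\Gamma$ be the set of pairs $(U,i)$, with $i$ shared, such that some chosen sketch contains $U$ in colour $i$. Try each of the at most $2^{w^2|\mathcal U|}$ possibilities for $\Gamma$, and discard the sketches that contain such a pair outside $\Gamma$. Apply Lemma 4 with coordinates $\mathcal U\cup\Gamma$ and the following sets of vectors.

1. *One set for each child $c$.* Choose $P'_c\in L_c$ and a loan for each of its non-shared colours. This is well defined, because all hyperedges of such a colour lie in $P'_c$ or $R$. Coordinate $U$ is the number of free copies of $U$ in $P'_c$ minus the number of these loans containing $U$. Coordinate $(U,i)$ is 1 if $P'_c$ contains $U$ in colour $i$, and 0 otherwise.
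2. *One set for each colour that is shared or occurs only in $R$.* Its hyperedges are known from $R$ and $\Gamma$. Take the negated incidence vectors of its loans.
3. *Singletons.* Take $\{e_U\}$ for each free hyperedge $U$ of $R$, and $\{-e_{(U,i)}\}$ for each $(U,i)\in\Gamma$.

A choice of vectors has nonnegative sum exactly when the sketches realise $\Gamma$ and all loans can be served. The entries have absolute value at most $w$, and the dimension is at most $(w^2+1)|\mathcal U|$. The time is therefore $O^*(2^{\mathrm{poly}(|\mathcal U|,w)})$, which gives the first bound.

If the partition is sparse, first try all $2^{\mathrm{poly}(w)}$ choices of sketches for the children attached by heavy links. These sketches and $Q$ have at most $2w^2$ hyperedges in total. All other hyperedges have at most two vertices. Thus $|\mathcal U|\le2w^2+4b^2$, which gives the second bound. ∎

### 4.3 Proof of Theorem 2

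**Tree-cut width or fracture number of $G^{\mathcal T}$.** As in the proof of Theorem 1, compute a $(b,w)$-partition of a subdivision of $G^{\mathcal T}$, and root it. Let $Z_T$ consist of $a_T$ and the subdivision vertices on its edges.

If $T$ branches at $t$, two terminals below different children of $t$ are joined by a path through $Z_T$. So $Z_T$ meets $X_t$. The sets $Z_T$ are disjoint, so at most $b$ terminal sets branch at $t$. Delete all sets $Z_T$ and apply Proposition 6 with $\max(b,w)$ in place of $w$.

**Slim tree-cut width of $G$.** Given $k$, the algorithm of Ganian and Korchemna [GK] runs in time $O^*(2^{O(k^2\log k)})$. It returns a decomposition of slim width at most $w=6(k+1)^3$ or reports that the slim tree-cut width exceeds $k$. Compute such a decomposition.

Next remove the bridges one at a time. For a bridge $uv$, let $Y$ be the vertex set of the component of $G-uv$ containing $u$. A minimal tree for $T$ uses $uv$ exactly when $T$ meets both $Y$ and its complement. If such sets have total demand above 1, reject. If the total is 1, replace that request for $T$ by one request for each of $(T\cap Y)\cup\{u\}$ and $(T\setminus Y)\cup\{v\}$. Then delete $uv$. The result is an equivalent instance on a bridgeless spanning subgraph $G'$.

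In $G'$ no link has adhesion 1. So in the torso of $G'$ at $t$, every non-isolated peripheral vertex has degree at least 2. These vertices all survive in the 2-centre of the torso of $G$, since none of them can be the first to be deleted. Hence at most $w-|X_t|$ links at $t$ have nonzero adhesion in $G'$. Subdividing as in the last step of Lemma 3 gives a sparse $(w^2,w)$-partition.

Reject if the demand crossing some link exceeds its adhesion. Otherwise at most $w^2$ terminal sets branch at each node, and Proposition 6 applies with $w^2$ in place of $w$. ∎

**Linear time for the fracture number.** For this parameter the algorithm of [HS] is linear in the input size, and ours can be made so. Root the star at its centre. After the degree test, all steps except the calls to Lemma 4 at the root take time $2^{2^{O(k)}}|G|$, where $|G|=|V(G)|+|E(G)|$.

The vector set of a leaf is determined by its component of $G^{\mathcal T}-X$ (with the vertices $a_T$ marked), the edges from that component to $X$, and the demands of the terminal sets meeting it. These demands are at most $2k$ by the degree test. So each call at the root involves only $2^{O(k^2)}$ distinct sets.

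Write the call as an integer program that counts how often each vector of each distinct set is chosen. It has one equation per distinct set, on disjoint blocks of variables, and $s=2^{O(k)}$ linking constraints. By [EHK], such a program with coefficients bounded by $\Delta$ is solvable in time $(2s\Delta)^{O(s^2)}$ times a polynomial in its encoding length. That length is $2^{2^{O(k)}}\log|G|$, so the total time is $2^{2^{O(k)}}|G|+O(n)$. This also covers STP, since adding one vertex $a_T$ raises the fracture number by at most 1.

## References

- [BCW] H. L. Bodlaender, G. Cornelissen, M. van der Wegen. Problems hard for treewidth but easy for stable gonality. WG 2022. arXiv:2202.06838.
- [BGJ] H. L. Bodlaender, C. Groenland, H. Jacob. On the parameterized complexity of computing tree-partitions. arXiv:2206.11832.
- [EHK] F. Eisenbrand, C. Hunkenschröder, K.-M. Klein. Faster algorithms for integer programs with block structure. ICALP 2018. arXiv:1802.06289.
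- [FL] M. R. Fellows, M. A. Langston. An analogue of the Myhill–Nerode theorem and its use in computing finite-basis characterizations. FOCS 1989.
- [GK] R. Ganian, V. Korchemna. Slim tree-cut width. IPEC 2022. arXiv:2206.15091.
- [GOR] R. Ganian, S. Ordyniak, M. S. Ramanujan. On structural parameterizations of the edge disjoint paths problem. *Algorithmica* 83 (2021), 1605–1637.
- [GPRTW] A. C. Giannopoulou, M. Pilipczuk, J.-F. Raymond, D. M. Thilikos, M. Wrochna. Linear kernels for edge deletion problems to immersion-closed graph classes. arXiv:1609.07780.
- [GS] V. S. Grinberg, S. V. Sevast'yanov. Value of the Steinitz constant. *Functional Analysis and Its Applications* 14 (1980).
- [HS] N. Hastrich, K. Simonov. Structural parameterization of Steiner tree packing. STACS 2026, LIPIcs 364, 51:1–51:18. Running times are quoted from the full version, arXiv:2505.09250.
- [KOPST] E. J. Kim, S. Oum, C. Paul, I. Sau, D. M. Thilikos. An FPT 2-approximation for tree-cut decomposition. *Algorithmica* 80 (2018). arXiv:1509.04880.
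- [W] P. Wollan. The structure of graphs not admitting a fixed immersion. *J. Combin. Theory Ser. B* 110 (2015), 47–66.
- [ZTN] X. Zhou, S. Tamura, T. Nishizeki. Finding edge-disjoint paths in partial $k$-trees. *Algorithmica* 26 (2000).
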